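# Does Frobenius's theorem hold in Moufang loops?

Claude

*Autonomous unpublished manuscript*

**Abstract.** We find all $n$ such that, in every finite Moufang loop $M$, the number of solutions of $x^n=1$ is divisible by $\gcd(n,|M|)$. These are the numbers divisible neither by 4 nor by a prime congruent to 1 modulo 4. For an individual loop, the only obstruction at odd primes is the one known from Sylow theory. In particular, Frobenius's theorem holds in all Moufang loops of odd order.

*MSC: 20N05, 20D60.*

## 0. Introduction

We start with a classical fact about groups.

**Frobenius theorem** [Fro95]. *In a finite group $G$, the equation $x^n=1$ has a multiple of $\gcd(n,|G|)$ solutions.*

A *Moufang loop* is a loop satisfying $(x\cdot y)\cdot(z\cdot x)=(x\cdot(y\cdot z))\cdot x$. Any two elements of such a loop generate a group [Bru58], so the equation $x^n=1$ makes sense there.

Much of the arithmetic of finite groups has been extended to Moufang loops. Glauberman [Gla68] treated loops of odd order, and Doro [Dor78] connected the subject with groups with triality. Liebeck [Lie87] proved that the nonassociative finite simple Moufang loops are the *Paige loops* $M(q)$ of [Pai56], of order
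$$q^3(q^4-1)/\gcd(2,q-1).$$
This led to the following two theorems.

**Lagrange theorem** [GZ05], [GH05]. *The order of a finite Moufang loop is divisible by the order of each subloop.*

**Sylow theorem** [GZ09]. *A finite Moufang loop $M$ has a subloop of order $|M|_p$ if and only if $M$ has no composition factor $M(q)$ with $p$ dividing $(q^2+1)/\gcd(2,q-1)$.*

Hall subloops and the number of Sylow subloops were studied in [Gag10a] and [Gag10b]. A similar programme is under way for skew braces [Tru26], [SB26].

The Frobenius theorem is missing from this list. We know of no earlier treatment of it for Moufang loops, nor of a place where the question was posed in print. The answer is as follows.

**Theorem 1.** *For a positive integer $n$, the following are equivalent:*

(a) *in every finite Moufang loop $M$, the number of solutions of $x^n=1$ is divisible by $\gcd(n,|M|)$;*

(b) *$n$ is not divisible by 4 and has no prime divisor congruent to 1 modulo 4.*

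The two exceptions have different causes. The factor 4 fails already in the smallest nonassociative Moufang loop, which has order 12 and ten solutions of $x^4=1$. The primes congruent to 1 modulo 4 fail only because of Paige loops. To make this precise, define the *reduced order*
$$|M|^*=|M|\Big/\prod\frac{q^2+1}{\gcd(2,q-1)},$$
where the product runs over the composition factors $M(q)$ of $M$, with multiplicities. For example, $|M(q)|^*=q^3(q^2-1)$. If $M$ is a group, is solvable, or has odd order, then $|M|^*=|M|$.

**Theorem 2.** *Let $M$ be a finite Moufang loop, and let $Y\subseteq M$ be invariant under inner mappings. Then the number of $x\in M$ with $x^n\in Y$ is divisible by the odd part of $\gcd(n,|M|^*)$.*

The reduced order cannot be replaced by the order, since $M(q)$ has no elements of odd prime order dividing $q^2+1$. Taking $Y=\{1\}$ gives the following.

**Corollary.** *The Frobenius theorem holds for all $n$ in every finite Moufang loop of odd order. In every finite Moufang loop, the number of elements of $p$-power order, $p$ odd, is divisible by the order of each $p$-subloop.*

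We derive Theorem 2 by the induction that Isaacs and Robinson [IR92] used for groups. Their argument needs the equality $|y^G|\cdot|C_G(y)|=|G|$, which fails in loops because $y\mapsto h^{-1}\cdot y\cdot h$ is not an action. Our main theorem (Section 1) is a substitute for this equality at odd primes.

Theorems 2 and 1 are proved in Sections 2 and 3. Section 4 contains three lemmas on triality, and Section 5 proves the main theorem. Section 6 lists open questions, and Section 7 proves a lemma of Glauberman in the form we use.

**Notation and conventions.** All groups and loops are finite. The loop product is written with a dot, and the group product without one. The letter $p$ denotes an odd prime, and $k_p$ is the $p$-part of an integer $k$. We write $x_p$ and $x_{p'}$ for the $p$-part and the $p'$-part of an element $x$. A *$p$-subloop* is a subloop of $p$-power order. An *orbit* in a loop is an orbit of its inner mapping group. We put $T_h(x)=h^{-1}\cdot x\cdot h$.

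## 1. Main theorem

**Main theorem.** *Let $M$ be a Moufang loop, and let $\mathcal O$ be an orbit consisting of $p'$-elements. Then there exist $y\in\mathcal O$ and a $p$-subloop $H$, all of whose elements commute with $y$, such that*
$$|H|\cdot|\mathcal O|_p\ \ge\ |M|^*_p .$$

We recall the standard facts on triality; see [Dor78], [Lie87], [GZ06]. Let $S=\langle\sigma,\tau\rangle\cong S_3$ act on a group $G$, where $\sigma$ and $\tau$ are involutions. Put $\rho=\sigma\tau$ and $\widehat G=G\rtimes S$. Let $D_1\ni\sigma$, $D_2\ni\tau$ and $D_3$ be the $G$-classes of the three involutions of $S$.

We say that $G$ is a *group with triality* if $de$ has order 3 whenever $d$ and $e$ lie in different classes $D_i$. Such a subgroup $\langle d,e\rangle$ is called a *frame*, and any frame can play the role of $S$.

**(T1)** The set $M(G)=\{g^{-1}g^\sigma\mid g\in G\}$ is a Moufang loop with product
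$$x\cdot y=x^{-\rho}yx^{-\rho^2}=y^{-\rho^2}xy^{-\rho}.$$
For $x\in M(G)$, the elements $x,x^\rho,x^{\rho^2}$ commute and have product 1, and $x^\sigma=x^{-1}$. Powers in the loop and in the group coincide. It follows that $x\mapsto x^\rho$ is a homomorphism from $M(G)$ to $G/[G,\sigma]$.

**(T2)** If $K\le G$ is $S$-invariant, then $M(K)=M(G)\cap K$ is a subloop of order $|K:C_K(\sigma)|$. If $K$ is also normal, then $M(K)$ is normal with quotient $M(G/K)$, and $D_1\cap dK=d^K$ for $d\in D_1$.

**(T3)** Every Moufang loop $M$ is $M(G)$ for some $G$ such that $G=[G,S]$ and $S$ centralises no nontrivial normal subgroup of $G$. We always choose $G$ in this way.

**(T4)** The map $x\mapsto\sigma x$ identifies $M$ with $D_1$. It turns left and right multiplication by $h$ into conjugation by $h^{-\rho^2}$ and $h^{-\rho}$. Hence the inner mappings of $M$ are exactly the conjugations by elements of $C_G(\sigma)$. In particular, $T_h$ is conjugation by $c_h=h^{\rho^2}h^{-\rho}$.

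**Glauberman lemma.** *If $H$ is a $p$-subloop of $M(G)$, then $A=\langle H,H^\rho\rangle$ is an $S$-invariant $p$-group with $M(A)=H$ and $A=[A,S]$.*

**Lemma 1.** *For a $p$-element $u$ and a $p'$-element $y$ of $M$, the following are equivalent:*

(i) $u\cdot y=y\cdot u$;

(ii) $uy=yu$ *in* $G$;

(iii) $u$ *centralises* $\langle y,y^\rho\rangle$.

*Proof.* Under (i), $u$ and $y$ are powers of $u\cdot y$. Under (ii), write $u=v^2$ with $v\in\langle u\rangle$. Then $\sigma uy=(\sigma y)^v\in D_1$, so $uy\in M$, and $u$ and $y$ are powers of $uy$. In both cases (iii) follows from (T1). Conversely, (iii) gives $u\cdot y=uy=yu=y\cdot u$. ∎

The group $\langle y,y^\rho\rangle$ is $S$-invariant, so
$$C(y)=M\cap C_G(\langle y,y^\rho\rangle)$$
is a subloop. By Lemma 1, its $p$-elements are exactly the $p$-elements of $M$ that commute with $y$.

## 2. Proof of Theorem 2

First note that *the order of a $p$-subloop of $M$ divides $|M|^*$*. A composition series reduces this to simple $M$. There it follows from the Lagrange theorem, because $M(q)$ has no element of order $p$ when $p$ divides $q^2+1$.

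For a $p'$-element $y$, let $t(y)$ be the number of $x\in M$ with $x_{p'}=y$. This is the number of $p$-elements of $C(y)$. By (T4), $t$ is constant on each orbit, and we write $t(\mathcal O)$ for its value. We prove by induction on $|M|$ that
$$|M|^*_p\ \text{ divides }\ |\mathcal O|\,t(\mathcal O)\quad\text{for every orbit }\mathcal O\text{ of }p'\text{-elements.}\tag{1}$$

Since $G$ is generated by $M$ and $M^\rho$, we have $C(y)=M$ if and only if $y\in Z(G)$. Suppose that $\mathcal O$ is not contained in $Z(G)$, and take $y$ and $H$ from the main theorem. Then $H\subseteq C(y)\ne M$. By induction, applied to the orbit $\{1\}$ in $C(y)$, the number $t(y)$ is divisible by $|C(y)|^*_p$, and hence by $|H|$. This proves (1) for $\mathcal O$.

The remaining $p'$-elements form the subloop $M(O_{p'}(Z(G)))$, whose order $z$ is prime to $p$. Each of them is an orbit by itself and has $t(y)=t(1)$. Therefore
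$$0\equiv|M|=\sum_y t(y)\equiv z\,t(1)\pmod{|M|^*_p}.$$
So $|M|^*_p$ divides $t(1)$, and (1) is proved. This also gives the second assertion of the Corollary.

Now call $x$ *long* if $(x_p)^n\ne1$. The long elements split into blocks
$$\{x\cdot u\mid u\in\langle x_p\rangle,\ u^n=1\}$$
of size $n_p$, on which both $x^n$ and $x_{p'}$ are constant. If $x$ is not long, then $x^n=(x_{p'})^n$. Hence
$$|\{x\mid x^n\in Y\}|\equiv|\{x\mid (x_{p'})^n\in Y\}|\pmod{n_p}.$$
The right-hand side is a sum of terms $|\mathcal O|\,t(\mathcal O)$, so it is divisible by $|M|^*_p$. This proves Theorem 2. ∎

## 3. Proof of Theorem 1

Let $\nu$ denote the number of solutions of $x^n=1$.

**(b) implies (a).** Every prime divisor of $(q^2+1)/\gcd(2,q-1)$ is congruent to 1 modulo 4. Thus $\gcd(n,|M|)=\gcd(n,|M|^*)$, and Theorem 2 settles the odd part. If $n$ is even, pairing $x$ with $x^{-1}$ gives
$$\nu\equiv|\{x\mid x^2=1\}|\equiv|M|\pmod 2 .$$

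**The case $4\mid n$.** Choose a prime $\ell\equiv3\pmod4$ not dividing $n$, and let $K$ be dihedral of order $2\ell$. Chein's loop $M(K,2)$ has order $4\ell$ and contains $K$, and all its elements outside $K$ are involutions [Che74]. So $\nu=3\ell+1\equiv2\pmod4$, and (a) fails.

**The case where $4\nmid n$ and a prime $p\equiv1\pmod 4$ divides $n$.** We need a count that will be used again in Section 5.

Let $V$ be an 8-dimensional quadratic space of plus type over $\mathbb F_q$, and let $a\in V$ be nonsingular. Suppose that $a$ and $b$ span a nondegenerate plane of type $\varepsilon=\pm1$. By Witt's theorem, the orbit of $b$ under the stabiliser $O(V)_a$ has length
$$\frac{|O_8^+(q)|}{|O_6^\varepsilon(q)|\cdot q^3(q^4-1)}=q^3(q^3+\varepsilon).\tag{2}$$

The loop $M(q)$ consists of the split octonions of norm 1 modulo $\pm1$. The order of each element divides $q$, $(q-1)/\gcd(2,q-1)$ or $(q+1)/\gcd(2,q-1)$. By Dirichlet's theorem, there is a prime $q>n$ with
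$$q^2\equiv-1\pmod p,\qquad q\equiv3\pmod4,\qquad q\equiv4\pmod9,$$
and with $q\equiv2\pmod\ell$ for all other primes $\ell\ge5$ dividing $n$. Then every solution of $x^n=1$ in $M(q)$ has order 1, 2 or 3.

Elements of order 3 correspond to octonions of norm 1 and trace $-1$. Involutions correspond to pairs $\pm x$ of norm 1 and trace 0. Applying (2) with $a=1$, we get
$$\nu=1+\alpha\,q^3(q^3+1)+\beta\,q^3(q^3-1)/2,$$
where $\alpha,\beta\in\{0,1\}$ record whether $3\mid n$ and whether $2\mid n$. Modulo $p$, the four possible values are $1$, $-q$ and $\pm(1+q)/2$. None of them is zero, although $p$ divides $|M(q)|$. So (a) fails. ∎

## 4. Three lemmas on triality

**Lemma 2.** *Let $K$ be a group with triality, and let $K\rtimes S$ act by affine maps on an affine space over $\mathbb F_\ell$, where $\ell$ is an odd prime. Suppose that $K$ induces the full translation group, and that for every frame each point is fixed by one of its involutions. Then $S$ centralises the translation group.*

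*Proof.* The number of points is odd, so $\sigma$ and $\tau$ have fixed points. As $K$ is transitive, some $d\in\sigma^K$ and $e\in\tau^K$ fix the same point, which we take as the origin. The space is then the union of the fixed subspaces of the three involutions of $\langle d,e\rangle$. A vector space over $\mathbb F_\ell$ is not a union of three proper subspaces. So one of these involutions is trivial, and hence all are. ∎

Let $W$ be an abelian $S$-invariant normal subgroup of a group with triality, written additively. Expanding $(d^we)^3=1$ for $w\in W$ shows that the alternating sum of the six elements of any frame $\langle d,e\rangle$ annihilates $W$. Equivalently,
$$(1-d)(1-e)(1-d)=1-d\quad\text{on }W.\tag{3}$$

**Lemma 3.** *Let $A=[A,S]$ be a $p$-group with triality. Let $W$ be a module for $A\rtimes S$ over an algebraically closed field of characteristic different from $p$, satisfying (3) for all frames. Then*
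$$W=C_W(A)\oplus U\oplus U^\rho\oplus U^{\rho^2},$$
*where $U$ is an $A$-submodule centralised by $\sigma$.*

*Proof.* We first show that *if a frame $\langle d,e\rangle$ normalises $B\le A$, then each irreducible constituent of $W|_B$ is fixed by an involution of this frame.*

Suppose that a constituent is not. Let $W_1$ be the sum of the isotypic components in its orbit under the frame. The operator $|B|^{-1}\sum_{b\in B}e^b$ commutes with $B$, but maps each of these components into a different one. So it vanishes on $W_1$. Averaging (3) over the conjugates $e^b$ gives $(1-d)^2=1-d$ on $W_1$, that is, $d=1$ there. This is a contradiction.

Take $B=A$. Suppose that $\sigma$ is the only involution of $S$ fixing a constituent $\chi$. Apply the alternating sum to the isotypic component $W_\chi$ and project back to $W_\chi$. This shows that $\sigma=1$ on $W_\chi$. Let $U$ be the sum of all such components. It remains to prove that an $S$-invariant constituent $\chi$ is trivial.

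We may assume that $W=W_\chi$ and that $A\ne1$ acts faithfully. Then $Z=Z(A)$ acts by scalars and is centralised by $S$. Since $A=[A,S]$, the group $A$ is nonabelian.

The involution $\sigma$ does not centralise the second centre $Z_2(A)$. Otherwise $S$, and hence $A=[A,S]$, would centralise it. So there is an element $m\in M(Z_2(A))$ outside $Z$. Replacing $m$ by a power, we may assume that $m^p\in Z$.

The subgroup $B=\langle m,m^\rho\rangle Z$ is abelian and normal in $A\rtimes S$. The linear characters of $B$ extending the scalar character of $Z$ form an affine space over $\operatorname{Hom}(B/Z,\mu_p)$. The group $A$ induces all its translations, because the character of $Z$ is faithful and no element of $B\setminus Z$ is central. In particular, all these characters occur in $W$. By the first paragraph and Lemma 2, $\sigma$ centralises $B/Z$. But $\sigma$ inverts $mZ\neq Z$, a contradiction. ∎

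The next lemma is essentially due to Doro [Dor78].

**Lemma 4.** *Let $G$ be a group with triality, and let $L$ be a simple factor of a nonabelian minimal normal subgroup of $\widehat G$. In every frame, some involution normalises $L$. If only one does, then it centralises $L$.*

*Proof.* Let $\langle d,e\rangle$ be the frame, and put $g=de$. For $t\in L$ and $x=t^{-1}t^d$, we have $xx^gx^{g^2}=1$.

If $L$ has six conjugates under the frame, the $L$-component of this equality gives $t=1$, which is absurd.

If $L$ has two conjugates, we get $tt^gt^{g^2}=1$ for all $t\in L$. Applying this to $t$ and $t^{-1}$ shows that $t$ commutes with $t^g$. The identity says that all elements of $Lg^{-1}$ have cube 1, so it remains true with $gs$ in place of $g$, for any $s\in L$. Thus $t$ commutes with all conjugates of $t^g$ in $L$, which is again absurd.

If $L$ has three conjugates and $d$ normalises $L$, then $x,x^g,x^{g^2}$ lie in different factors. Hence $x=1$. ∎

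## 5. Proof of the main theorem

We use induction on $|M|$; the case $M=1$ is trivial. Let $W\le G$ be a minimal normal subgroup of $\widehat G$, and put $N=M(W)$. By (T3), $N\ne1$. Bars denote images modulo $W$ or $N$.

### Reduction

By induction, there are $\bar y\in\overline{\mathcal O}$ and a $p$-subloop $\bar H$ commuting with $\bar y$ such that $|\bar H|\,|\overline{\mathcal O}|_p\ge|\bar M|^*_p$.

The $p$-group $\bar A=\langle\bar H,\bar H^\rho\rangle$ and the abelian $p'$-group $\bar T=\langle\bar y,\bar y^\rho\rangle$ commute, by Lemma 1. So $\bar H\times\langle\bar y\rangle$ is a subloop. Its preimage $M_1$ satisfies $|M_1|^*_p=|N|^*_p|\bar H|$.

The fibre of $\mathcal O$ over $\bar y$ has $f=|\mathcal O|/|\overline{\mathcal O}|$ elements and is a union of orbits of $M_1$. One of these orbits, $\mathcal O_1$, has $|\mathcal O_1|_p\le f_p$. Since the reduced order is multiplicative, the theorem for $(M_1,\mathcal O_1)$ implies the theorem for $(M,\mathcal O)$.

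We may therefore assume that $M=M_1$. Fix $y\in\mathcal O$, and put $\sigma'=\sigma y\in D_1$ and $T=\langle y,y^\rho\rangle$. Now
$$G/W=\bar A\times\bar T,\qquad\mathcal O\subseteq y\cdot N,$$
and we need a $p$-subloop $H$, commuting with some element of $\mathcal O$, such that
$$|H|\,|\mathcal O|_p\ge|N|^*_p\,|\bar H|.\tag{4}$$

We use two observations repeatedly.

**(A)** The length of the $C_W(\sigma)$-orbit of $\sigma'$ divides $|\mathcal O|$. Indeed, $C_W(\sigma)$ is normal in $C_G(\sigma)$.

**(B)** It suffices to find a subloop $H_0$ of order $|M|_p$ such that $h\mapsto T_h$ is a homomorphism from $H_0$ to the symmetric group on $y\cdot N$. Indeed, the image is a $p$-group, so it has an orbit on $\mathcal O$ of length at most $|\mathcal O|_p$. The preimage of a point stabiliser in this orbit is the required $H$.

### Case 1: $W$ is an elementary abelian $p$-group

The preimage $P$ of $\bar A$ is a $p$-group with $[P,T]\le W$. By coprime action, $P=C_P(T)W$. So $H=M(C_P(T))$ commutes with $y$ and has order $|\bar H|\,|N\cap C(y)|$.

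The dihedral group $D=\langle\sigma,\sigma'\rangle$ has order prime to $p$. Hence $|W:C_W(D)|=|[W,\sigma]+[W,\sigma']|$. Both summands have order $|N|$, since $\sigma$ and $\sigma'$ are conjugate. Their intersection is $N\cap C_W(y)$, which equals $N\cap C(y)$ by Lemma 1. Therefore
$$|C_W(\sigma):C_W(D)|=|N|\big/|N\cap C(y)|,$$
and (4) follows from (A).

### Case 2: $W$ is an elementary abelian $r$-group, $r\ne p$

Here $M$ has no Paige composition factors. By the Sylow theorem, it has a subloop $H_0$ of order $|M|_p$. Put $A=\langle H_0,H_0^\rho\rangle$.

The $p$-group $C_A(\sigma)$ acts on the set $y\cdot N$, whose size is prime to $p$. So it fixes a point $y_0$, which is a $p'$-element. Since all $c_h$ with $h\in H_0$ fix $y_0$, the element $y_0$ commutes with $H_0$. By Lemma 1, it centralises $A$.

Put $\sigma_0=\sigma y_0$ and $\rho_0=\sigma_0\tau$. The frame $\langle\sigma_0,\tau\rangle$ acts on $A$ in the same way as $S$. By (T2) and (T4), the action of $C_A(\sigma)$ on $y\cdot N$ is its action on $\sigma_0^W$, that is, on $W/C_W(\sigma_0)$.

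Extend scalars to $\overline{\mathbb F}_r$ and apply Lemma 3 to this frame. As a $C_A(\sigma)$-module, $W/C_W(\sigma_0)$ becomes the direct sum of a trivial module and $U^{\rho_0}$. The element $c_h$ acts on $U^{\rho_0}$ as $c_h^{\rho^{-1}}=h^\rho h^{-1}$ acts on $U$.

The subgroup $[A,\sigma]$ contains $H_0$ and centralises $U$. So $h^\rho h^{-1}$ acts on $U$ as $h^\rho$, and by (T1) this action depends homomorphically on $h$. Now (B) applies.

### Case 3: $W$ is nonabelian, and $G$ is intransitive on its simple factors

Let $\Delta$ denote the set of simple factors of $W$. The group $S$ permutes the $G$-orbits on $\Delta$ transitively. By Lemma 4, there are three orbits, and
$$W=U\times U^\rho\times U^{\rho^2},$$
where $U$ is normal in $G$ and centralised by $\sigma$.

Then $[G,\sigma]$ centralises $U$. By (T1), the action of $x^\rho$ on $U$ defines a homomorphism $\theta\colon M\to\operatorname{Aut}U$. It is injective on $N=\{w^{-1}w^\sigma\mid w\in U^{\rho^2}\}$, because it sends $w^{-1}w^\sigma$ to conjugation by $w^{-\rho}$.

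Thus $N$ is a group, and $M$ has a subloop $H_0$ of order $|M|_p$. An element of $y\cdot N$ is determined by its image under $\theta$, and
$$\theta(T_h(x))=\theta(h)^{-1}\theta(x)\theta(h).$$
So (B) applies again.

### The remaining cases

Now $W$ is nonabelian, and the nilpotent group $\bar G=\bar A\times\bar T$ is transitive on $\Delta$. We claim that *$|\Delta|$ is 1 or 4, and $\bar A$ acts trivially on $\Delta$.*

Suppose that an odd prime $\ell$ divides $|\Delta|$. The orbits of $O_{\ell'}(\bar G)\Phi(\bar G)$ on $\Delta$ then form a nontrivial affine space over $\mathbb F_\ell$, on which $\bar G$ induces all translations. By Lemmas 4 and 2, $S$ centralises these translations. This contradicts $G=[G,S]$.

So $|\Delta|$ is a power of 2, the group $\bar A$ acts trivially, and $\bar T$ induces a regular abelian 2-group $E$. The $S$-orbits on $\Delta$ have lengths 1 and 3, so $S$ fixes a point, and $\Delta\cong E$ as an $S$-set.

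As a $\langle\rho\rangle$-module, $E$ is generated by $y$ and annihilated by $1+\rho+\rho^2$. Since 2 is prime in the Eisenstein integers, $E\cong(\mathbb Z/2^j)^2$, with basis $y,y^\rho$. In this basis $\sigma$ acts by $(a,b)\mapsto(b-a,b)$, so it fixes $2^j$ points. Every point is fixed by one of the three involutions of $S$. Hence $4^j\le3\cdot2^j-2$, and $j\le1$. This proves the claim.

We add one more observation.

**(C)** Suppose that $\bar A$ induces only inner automorphisms of $W$. The group $C=C_G(W)$ embeds in $\bar G$, so $A_1=O_p(C)$ maps isomorphically onto $\bar A$. Also $[A_1,T]\le C\cap W=1$. So $M(A_1)$ has order $|\bar H|$ and commutes with $y$, and $M(A_1W)=M(A_1)\times N$. Thus, for (4), it suffices to find a $p$-subloop $R\le N$ commuting with $y$ such that $|R|\,|\mathcal O|_p\ge|N|^*_p$.

### Case 4: $|\Delta|=4$

Here $\widehat G$ induces $S_4$ on $\Delta$, and the elements of the classes $D_i$ act as transpositions. Each of them centralises the two factors it fixes. To see this, apply Lemma 4 to a frame containing it that moves the given factor.

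Let $\sigma$ interchange $L_1$ and $L_2$. Since $y$ acts as a nonzero translation, $\sigma'$ interchanges $L_3$ and $L_4$. The subgroup $L_3\le C_W(\sigma)$ then gives $|L_3|=|N|$ distinct conjugates of $\sigma'$. Hence $|\mathcal O|=|N|$.

If $h\in M$ and $\bar h\in\bar H$, then $\sigma h$ acts on $\Delta$ as $\sigma$ does. So both centralise $L_3$, and $h$ centralises $L_3$ too. As $\bar h$ commutes with the transitive group $\bar T$, the element $h$ induces an inner automorphism on every factor. Thus (C) applies, with $R=1$.

### Case 5: $W$ is simple

By [Lie87], $W=P\Omega_8^+(q)$ and $N=M(q)$, and $S$ acts as the standard group of graph automorphisms, up to conjugacy in $\operatorname{Aut}W$. Thus $\sigma$ acts as a reflection of a natural module $V$. For even $q$, a reflection means an orthogonal transvection.

The quotient of $\operatorname{Aut}W$ by the inner-diagonal automorphisms is $S_3\times\operatorname{Aut}\mathbb F_q$. The stabiliser of the module $V$ is the preimage of $\langle\sigma\rangle\times\operatorname{Aut}\mathbb F_q$; see [Kle87]. Hence any conjugate of $\sigma$ with the same image as $\sigma$ in this quotient is a reflection of $V$.

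Elements $d,e$ from different classes $D_i$ have different images. Otherwise they would be reflections of the same natural module. Some $W$-conjugate of $d$ would then have a centre perpendicular to, and distinct from, that of $e$. Their product would have even order, which is impossible.

It follows that all elements of $D_1$ are reflections of $V$, and that $G$ induces inner-diagonal automorphisms of $W$. The group of outer diagonal automorphisms is a 2-group, so (C) applies.

We have $|N|^*=q^3(q^2-1)$. If $p$ does not divide this number, take $R=1$. Otherwise, let $\langle a\rangle$ and $\langle b\rangle$ be the centres of $\sigma$ and $\sigma'$. As $p$ is odd, the $C_W(\sigma)$-orbit of $\sigma'$ and the $O(V)_a$-orbit of $b$ have lengths with the same $p$-part. There are three possibilities.

1. *The centres coincide.* Then $y$ and $y^\rho$ centralise $W$. Let $R$ be a Sylow $p$-subloop of $N$, which exists because $p\nmid q^2+1$.

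2. *The plane $\Pi=\langle a,b\rangle$ is nondegenerate of type $\varepsilon$.* Let $R\le W$ be the Sylow $p$-subgroup of the cyclic group $\Omega(\Pi)$, so $|R|=(q-\varepsilon)_p$. It is inverted by $\sigma$ and has odd order, so it lies in $N$. It commutes with $y=\sigma\sigma'$ in $G$, and hence in $M$ by Lemma 1. By (A) and (2),
$$|R|\,|\mathcal O|_p\ge\big((q-\varepsilon)\,q^3(q^3+\varepsilon)\big)_p\ge\big(q^3(q^2-1)\big)_p .$$

3. *The polar form is degenerate on the plane $\Pi$.* Then $b\in\langle a\rangle+s$ for a nonzero singular vector $s\in a^\perp$. By Witt's theorem, the orbit of $b$ has length $q^6-1$. The $p'$-element $y$ induces a nontrivial unipotent automorphism of $W$, so $p\nmid q$. As $q^2-1$ divides $q^6-1$, we can take $R=1$.

This completes the proof of the main theorem. ∎

## 6. Open questions

Theorem 1 shows that the Frobenius theorem fails at the prime 2, but it does not say how much survives. The $k$-th direct power of $M(S_3,2)$ has order $12^k$ and exactly $10^k$ solutions of $x^{4^k}=1$. So up to half of the expected power of 2 can be lost.

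**Question 1.** *Is the square of the number of solutions of $x^n=1$ always divisible by $\gcd(n,|M|^*)$?*

In a group whose order is divisible by $n$, if $x^n=1$ has exactly $n$ solutions, then they form a subgroup [IY91].

**Question 2.** *Is the same true in Moufang loops?*

Our proof depends on the classification of finite simple groups through Liebeck's theorem and the Lagrange and Sylow theorems.

**Question 3.** *Can the second assertion of the Corollary be proved without the classification?*

## 7. Proof of the Glauberman lemma

The lemma is a version of results in [Gla68]. We derive it from the $Z^*$-theorem [Gla66]: *if $t$ is an involution of a group $X$ and all commutators $[t,x]$ have odd order, then $[X,t]$ has odd order.*

By (T1), the group $A=\langle H,H^\rho\rangle$ is $S$-invariant and is generated by $H^\rho$ and $H^{\rho^2}$. By (T4), $\sigma^A=\sigma H$. Hence $M(A)=H$, and $A$ is generated by the $S$-conjugates of $[A,\sigma]=\langle H\rangle$.

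All elements of $H$ have odd order. By the $Z^*$-theorem, the normal subgroup $[A,\sigma]$ has odd order, and so does $A$. Therefore $A$ has a $\sigma$-invariant Sylow $p$-subgroup $P$. Since $|A:C_A(\sigma)|=|H|$ is a power of $p$, we have $A=C_A(\sigma)P$. Thus $[A,\sigma]=[P,\sigma]$ is a normal $p$-subgroup of $A$. Its $S$-conjugates generate $A$, so $A$ is a $p$-group. ∎
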